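\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{example}[lemma]{Example}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\FF}{\mathbb{F}_2}

\title{Face numbers of flag triangulations of the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a flag triangulation of a closed connected $3$-manifold with $n$ vertices and more than $(n^2+2n+17)/4$ edges is a join of two cycles. Gal conjectured this for homology spheres, and Adamaszek and Hladk\'y proved it for sufficiently large $n$. Together with a theorem of Davis and Okun, the result determines the $f$-vectors of flag $3$-spheres completely. Each of them is the $f$-vector of a complex obtained from the boundary of the cross polytope by subdividing edges.
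\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the enumeration of faces in flag simplicial complexes. We prove a conjecture of Gal \cite{gal}, and so determine which vectors are $f$-vectors of flag triangulations of the $3$-sphere.

By a \emph{flag $3$-manifold} we mean a flag simplicial complex that triangulates a closed connected $3$-manifold. Flag homology $3$-spheres are of this kind. Suppose that a flag $3$-manifold $\Theta$ has $n$ vertices and $e$ edges. Its Euler characteristic is zero, so it has $2(e-n)$ triangles and $e-n$ tetrahedra. Its $h$-polynomial is therefore
$$(1+t)^4+\gamma_1t(1+t)^2+\gamma_2t^2,$$
where
$$\gamma_1=\gamma_1(\Theta):=n-8,\qquad \gamma_2=\gamma_2(\Theta):=e-5n+16.$$
The \emph{$\gamma$-vector} $(1,\gamma_1,\gamma_2)$ carries the same information as the $f$-vector. For example, the join of two cycles of lengths $a+4$ and $b+4$ has $\gamma_1=a+b$ and $\gamma_2=ab$. Gal proposed that these joins are the only homology spheres with many edges.

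\begin{conj}\cite[Section 3.2]{gal}.\label{galconj}
A flag homology $3$-sphere with $\gamma_2>\frac14(\gamma_1-1)^2$ is a join of two cycles.
\end{conj}

The following results were known; see \cite{zsurvey} for a survey of the area.

\begin{itemize}
\item Davis and Okun \cite{do} proved that $\gamma_2\ge0$ for every flag triangulation of a rational homology $3$-sphere.
\item Gal \cite{gal} proved that $\gamma_2\le\frac14\gamma_1^2$ for flag homology $3$-spheres, and constructed flag spheres in the range $0\le\gamma_2\le\frac14(\gamma_1-1)^2$.
\item Murai and Nevo \cite{mn} characterized the $f$-vectors of the $3$-dimensional homology spheres that are order complexes.
\item Adamaszek and Hladk\'y \cite{ah} proved Conjecture \ref{galconj}, and its extension to flag $3$-manifolds, when the number of vertices is sufficiently large. Their proof uses the supersaturation theorem of extremal graph theory.
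\item Zheng \cite{zh} proved, for every $n$, that the join of two cycles whose lengths differ by at most one is the unique flag $3$-manifold on $n$ vertices with the largest number of edges.
\end{itemize}

We prove the conjecture with no restriction on the number of vertices or on the manifold.

\begin{thm}\label{main}
Let $\Theta$ be a flag $3$-manifold that is not a join of two cycles. Then
$$\gamma_2(\Theta)\le\tfrac14(\gamma_1(\Theta)-1)^2.$$
Equivalently, if $\Theta$ has $n$ vertices then it has at most $\frac14(n^2+2n+17)$ edges.
\end{thm}

\begin{thm}\label{char}
Let $n$ and $e$ be integers. There is a flag triangulation of the $3$-sphere with $n$ vertices and $e$ edges if and only if $n\ge8$ and at least one of the following holds:
\begin{itemize}
\item[(1)] $5n-16\le e\le\frac14(n^2+2n+17)$,
\item[(2)] $e=k(n-k)+n$ for an integer $k$ with $4\le k\le n-4$.
\end{itemize}
The same statement holds for flag triangulations of rational homology $3$-spheres, and for boundary complexes of flag simplicial $4$-polytopes.
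\end{thm}

Our induction resembles the one in Aisbett's work \cite{ai} on the class $sd(\Sigma_{d-1})$ of complexes obtained from the boundary $\Sigma_{d-1}$ of the cross polytope by edge subdivisions. She controls the $\gamma$-vector by building the sphere one move at a time. Each move makes an additive contribution, and the links are carried along in the induction. Our induction runs in the opposite direction. An arbitrary flag $3$-manifold need not come from edge subdivisions, so we use a different move, which cuts $\Theta$ along the suspension of a cycle. The number $\gamma_2$ is additive under this move, and in the simplest case the move undoes an edge subdivision. The link that we carry along is that of a vertex of maximal degree. When no useful cut exists, we show that the non-neighbours of that vertex span so many edges, or miss so many vertices of its link, that the bound holds directly.

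Section 2 fixes terminology and collects three elementary lemmas. Section 3 expresses $\gamma_2$ in terms of the non-neighbours of a vertex and describes the cutting move. Section 4 contains Theorem \ref{bigthm}, a sharper form of Theorem \ref{main}. Section 5 proves Theorem \ref{char}.

\section{Definitions}

All simplicial complexes are finite. A complex $\Theta$ is \emph{flag} if every set of pairwise adjacent vertices is a face. For a set $X$ of vertices, $\Theta[X]$ denotes the subcomplex \emph{induced} on $X$, and $e(X)$ denotes its number of edges. The \emph{link} of a face $F$ is written $\lk_\Theta(F)$, or $\lk(F)$. In a flag complex it is the subcomplex induced on the common neighbours of the vertices of $F$. The \emph{join} of two complexes $A$ and $B$ is written $A*B$. By a \emph{suspension} we always mean the join of a cycle with a pair of non-adjacent vertices.

In a flag $3$-manifold the link of a vertex is a flag $2$-sphere, the link of an edge is a cycle of length at least four, and the link of a triangle is a pair of non-adjacent vertices. The tetrahedra are called \emph{facets}. In a join of two cycles, the link of every vertex is a suspension. Recall also that a $2$-sphere with $k$ vertices has $3k-6$ edges.

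To \emph{subdivide} an edge $\{s,s'\}$ with link $C$ is to introduce a new vertex $z$ and replace $\{s,s'\}*C$ by the join of $C$ with the path $s,z,s'$. This operation preserves flagness; see \cite[Section 2]{ai}. The next lemma is the $3$-dimensional case of the recursion on which \cite{ai} is based. It goes back to Gal \cite{gal} and Volodin \cite{vol}.

\begin{lemma}\label{subdiv}
Subdividing an edge of a flag $3$-manifold whose link has length $c+4$ increases $\gamma_1$ by $1$ and $\gamma_2$ by $c$.
\end{lemma}

\begin{proof}
One vertex and $c+6$ edges are added, and one edge is removed.
\end{proof}

\begin{lemma}\label{cycles}
Let $S$ be a flag $2$-sphere.
\begin{itemize}
\item[(1)] An induced cycle $C$ of length at least four divides $S$ into two discs, each of which has an interior vertex. A disc with only one interior vertex is a cone over $C$.
\item[(2)] Let $Z$ be a set of vertices, and let $x$ and $x'$ lie in different components of the graph obtained from $S$ by deleting $Z$. Then $S[Z]$ contains an induced cycle of length at least four that separates $x$ from $x'$. In particular $|Z|\ge4$.
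\end{itemize}
\end{lemma}

\begin{proof}
(1) Each edge of $C$ lies in one triangle of a given disc. The third vertex of this triangle is not on $C$, because $C$ has no chords and is not a triangle. Both statements follow.

(2) The points $x$ and $x'$ lie in different components of the complement of $S[Z]$ in $S$. By Alexander duality, some mod $2$ cycle in $S[Z]$ has nonzero linking number with $x+x'$. The cycle space of a graph is spanned by induced cycles, so some induced cycle of $S[Z]$ separates $x$ from $x'$. This cycle is not a triangle, since every triangle of the graph of $S$ is a face.
\end{proof}

A graph is \emph{locally connected} if the neighbours of each vertex induce a connected (or empty) subgraph. The following bound is well known.

\begin{lemma}\label{locconn}
A connected and locally connected graph with $k\ge2$ vertices has at least $2k-3$ edges.
\end{lemma}

\begin{proof}
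Let $U$ be a proper subset of the vertices which has at least two elements and induces a connected subgraph. Some $x\in U$ has a neighbour outside $U$, and it also has a neighbour in $U$. By local connectivity, $x$ has adjacent neighbours $y\in U$ and $y'\notin U$. Thus $y'$ has at least two neighbours in $U$. Starting from an edge, we can therefore add the remaining $k-2$ vertices one at a time, gaining at least two edges at each step.
\end{proof}

\section{The non-neighbours of a vertex}

Throughout this section $\Theta$ is a flag $3$-manifold.

\begin{defn}
For a vertex $v$ of $\Theta$, let $W(v)$ be the set of vertices other than $v$ that are not adjacent to $v$. Put
$$g(v):=\deg(v)-6,\qquad m(v):=|W(v)|-1,\qquad L(v):=g(v)m(v)-\gamma_2(\Theta).$$
\end{defn}

Thus $g(v)+m(v)=\gamma_1(\Theta)$. We have $g(v)\ge0$, by Lemma \ref{cycles}(1) applied to the link of a vertex in $\lk(v)$. If $\Theta$ is a join of two cycles then $L(v)=0$ for all $v$. Our task is to bound $L(v)$ from below in all other cases. Summing the degrees gives
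\begin{equation}\label{degsum}
\sum_{v}g(v)=2e-6n=2\gamma_2+4\gamma_1.
\end{equation}

\begin{lemma}\label{homology}
The complex $\Theta[W(v)]$ is non-empty and connected, and the map $H_2(\Theta[W(v)];\FF)\to H_2(\Theta;\FF)$ is surjective.
\end{lemma}

\begin{proof}
The closed star $K$ of $v$ is an induced subcomplex, because $\Theta$ is flag. Hence its complement in $\Theta$ deformation retracts onto $\Theta[W(v)]$. By Poincar\'e--Lefschetz duality,
$$H_i(\Theta,\Theta\setminus K;\FF)\cong H^{3-i}(K;\FF)=0\qquad\text{for } i\le2.$$
The claims follow from the long exact sequence of the pair.
\end{proof}

\begin{prop}\label{formula}
Let $v$ be a vertex, and write $g=g(v)$, $m=m(v)$ and $W=W(v)$. For $w\in W$, let $\mu(w)$ be the number of vertices of $\lk(v)$ that are not adjacent to $w$. Then
\begin{equation}\label{Lone}
L(v)=\sum_{w\in W}\bigl(g-g(w)\bigr)+e(W)-m.
\end{equation}
If $v$ has maximal degree, then $L(v)\ge0$, and for every $Y\subseteq W$ we have
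\begin{equation}\label{Ltwo}
L(v)\ge\sum_{w\in Y}\mu(w)-e(Y)-m.
\end{equation}
\end{prop}

\begin{proof}
The closed star of $v$ has $4(g+6)-6$ edges. All other edges meet $W$, and there are $\sum_{w\in W}(g(w)+6)-e(W)$ of them. Since $n=g+m+8$ and $|W|=m+1$, we obtain
$$\gamma_2=\sum_{w\in W}g(w)-g+m-e(W),$$
which is \eqref{Lone}.

Suppose that $v$ has maximal degree. Then each term $g-g(w)$ is non-negative, and $e(W)\ge m$ by Lemma \ref{homology}. Hence $L(v)\ge0$. Let $\deg_W(w)$ be the number of neighbours of $w$ in $W$. Then $g-g(w)=\mu(w)-\deg_W(w)$. Discarding the terms of \eqref{Lone} with $w\notin Y$ gives
$$L(v)\ge\sum_{w\in Y}\mu(w)-\sum_{w\in Y}\deg_W(w)+e(W)-m.$$
The sum $\sum_{w\in Y}\deg_W(w)$ counts the edges inside $Y$ twice and every other edge of $\Theta[W]$ at most once. It is therefore at most $e(W)+e(Y)$, and \eqref{Ltwo} follows.
\end{proof}

Counting edges from a vertex of maximal degree is a classical way to prove Mantel's theorem, and the inequality $L(v)\ge0$ is in essence Zheng's bound \cite{zh}. We need it in the following form.

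\begin{corol}\label{weak}
For every vertex $u$ of $\Theta$ we have
$$\gamma_2(\Theta)\le\max\{g(u),\,m(u)-1\}\cdot m(u).$$
\end{corol}

\begin{proof}
Put $p=g(u)$ and $q=m(u)$. Applying Proposition \ref{formula} to a vertex of maximal degree gives $\gamma_2\le x(p+q-x)$ for some $x\ge p$. If $p\ge q$, the right side is at most $pq$. If $p\le q-1$, it is at most $\frac14(2q-1)^2$, so the integer $\gamma_2$ is at most $(q-1)q$.
\end{proof}

\begin{lemma}\label{susp}
If the link of some vertex of maximal degree is a suspension, then $\Theta$ is a join of two cycles.
\end{lemma}

\begin{proof}
Let this link be the suspension of the cycle $C$, so that every vertex of $\Theta$ has degree at most $|C|+2$. Let $X$ be the non-empty set of vertices adjacent to all vertices of $C$. For $x\in X$, the sphere $\lk(x)$ contains $C$ as an induced cycle and has at most two further vertices. By Lemma \ref{cycles}(1), it is the join of $C$ with two non-adjacent vertices, and these lie in $X$. Hence $\Theta[X]$ is a disjoint union of cycles. If $D$ is one of them, then $C*D$ is a closed $3$-manifold contained in the connected $3$-manifold $\Theta$. So $\Theta=C*D$.
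\end{proof}

We now describe the cutting move. The additivity of $\gamma_2$ in part (1) below is a case of the known formula for cutting along an induced sphere of codimension one; see \cite{cn}. What we need in addition is control of the vertex $v$ in the two pieces.

\begin{prop}\label{split}
Suppose that $H_2(\Theta;\FF)=0$, and let $v$ be a vertex such that the graph of $\Theta[W(v)]$ is not locally connected. Then there are flag $3$-manifolds $\Theta_1$ and $\Theta_2$, each having $v$ as a vertex, with the following properties. Here $g_i$ and $m_i$ denote the numbers $g(v)$ and $m(v)$ computed in $\Theta_i$.
\begin{itemize}
\item[(1)] $\gamma_2(\Theta)=\gamma_2(\Theta_1)+\gamma_2(\Theta_2)$.
\item[(2)] $m_1+m_2=m(v)$, and $m_1,m_2\ge1$.
\item[(3)] $g_i\le g(v)$. If equality holds, then $\lk_{\Theta_i}(v)$ is isomorphic to $\lk_\Theta(v)$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $w\in W(v)$ whose neighbours in $W(v)$ induce a disconnected graph, and let $x$ and $x'$ lie in different components of that graph. The remaining vertices of $\lk(w)$ are the common neighbours of $v$ and $w$. By Lemma \ref{cycles}(2), these common neighbours contain an induced cycle $C$, of length at least four, which separates $x$ from $x'$ in $\lk(w)$. Let $\Lambda$ be the join of $C$ with the non-adjacent vertices $v$ and $w$. This is an induced $2$-sphere in $\Theta$.

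Since $H_2(\Theta;\FF)=0$, the sphere $\Lambda$ divides $\Theta$ into two connected subcomplexes $B_1$ and $B_2$, each a $3$-manifold with boundary $\Lambda$. Let $\Theta_i$ be the union of $B_i$ with the cone over $\Lambda$ from a new vertex $z_i$. Then $\Theta_i$ is a closed connected $3$-manifold. We check that it is flag. A set of pairwise adjacent vertices of $B_i$ is a face of $\Theta$. If this face has a vertex interior to $B_i$ then it lies in $B_i$, and otherwise it lies in $\Lambda$, because $\Lambda$ is induced. A set of pairwise adjacent vertices that contains $z_i$ consists of $z_i$ and a face of $\Lambda$, for the same reason.

(1) Let $\Lambda$ have $k$ vertices. Together, $\Theta_1$ and $\Theta_2$ have $n+k+2$ vertices and $e+(3k-6)+2k$ edges. Therefore
$$\gamma_2(\Theta_1)+\gamma_2(\Theta_2)=(e+5k-6)-5(n+k+2)+32=e-5n+16.$$

(2) The non-neighbours of $v$ in $\Theta_i$ are $w$ and the vertices of $W(v)$ that are interior to $B_i$. Every vertex of $W(v)$ other than $w$ is interior to exactly one $B_i$, so $m_1+m_2=m(v)$. The two discs into which $C$ divides $\lk(w)$ lie on different sides of $\Lambda$, and hence so do $x$ and $x'$. Thus $m_1,m_2\ge1$.

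(3) The cycle $C$ divides $\lk_\Theta(v)$ into a disc in $B_1$ and a disc in $B_2$. The link of $v$ in $\Theta_i$ is obtained from $\lk_\Theta(v)$ by replacing the disc that is not in $B_i$ with the cone $z_i*C$. The claim now follows from Lemma \ref{cycles}(1).
\end{proof}

If $\Theta_1$ is the join of $C$ with a pentagon, then $\Theta$ is the subdivision of $\Theta_2$ in the edge $\{v,z_2\}$, and Proposition \ref{split}(1) reduces to Lemma \ref{subdiv}.

\begin{example}\label{sharp}
Let $A$ and $B$ be cycles of lengths $a+4$ and $b+4$, where $1\le a\le b$. In $A*B$, subdivide an edge $\{x,u\}$ with $x\in A$ and $u\in B$. The link of this edge is a $4$-cycle, so the resulting sphere $\Theta$ has
$$\gamma_1=a+b+1,\qquad\gamma_2=ab.$$
The new vertex has degree six. A join of two cycles with a vertex of degree six has $\gamma_2=0$, so $\Theta$ is not such a join. If $v$ is a neighbour of $x$ on $A$, then $g(v)=b+1$ and $m(v)=a$, so that $L(v)=m(v)$. When $b-a\le1$ we have $\gamma_2=\lfloor\frac14(\gamma_1-1)^2\rfloor$.
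\end{example}

\section{The main theorem}

We will deduce Theorem \ref{main} from the following statement, whose first part is sharp by Example \ref{sharp}.

\begin{thm}\label{bigthm}
Let $\Theta$ be a flag $3$-manifold that is not a join of two cycles. Let $v$ be a vertex, and write $g=g(v)$ and $m=m(v)$.
\begin{itemize}
\item[(1)] If $m\le g$, then $\gamma_2(\Theta)\le(g-1)m$.
\item[(2)] If $m=g+1$ and $v$ has maximal degree, then $\gamma_2(\Theta)\le g^2$.
\end{itemize}
\end{thm}

In terms of $L$, the two conclusions are $L(v)\ge m$ and $L(v)\ge m-1$ respectively. The proof is an induction that uses Proposition \ref{split}. Propositions \ref{nonsep} and \ref{dense} treat the two situations in which that proposition is not available.

\begin{prop}\label{nonsep}
Let $\Theta$ be a flag $3$-manifold with $H_2(\Theta;\FF)\ne0$, and let $v$ be a vertex of maximal degree. Then $L(v)\ge2g(v)+1-m(v)$.
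\end{prop}

\begin{proof}
Write $g=g(v)$, $W=W(v)$ and $S=\lk(v)$, so that $S$ has $g+6$ vertices. By \eqref{Ltwo}, it is enough to find $Y\subseteq W$ with
\begin{equation}\label{goal}
\sum_{w\in Y}\mu(w)-e(Y)\ge2g+1.
\end{equation}

Suppose first that $W$ contains a facet $Y$. No vertex of $S$ is adjacent to all four vertices of $Y$. Each triangle of $Y$ lies in just one other facet, so at most four vertices of $S$ are adjacent to three vertices of $Y$. Hence $\sum_{w\in Y}\mu(w)\ge2(g+6)-4$. As $e(Y)=6$, inequality \eqref{goal} holds.

From now on suppose that $W$ contains no facet. By Lemma \ref{homology} there is a nonzero mod $2$ cycle of dimension two in $\Theta[W]$. This is a non-empty set $\mathcal{Y}$ of triangles in which every edge occurs an even number of times. For a vertex $x$, let $\mathcal{Y}_x$ be the graph formed by the edges that make up a triangle of $\mathcal{Y}$ together with $x$. All degrees in $\mathcal{Y}_x$ are even. We prove two claims.

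\smallskip
\emph{Claim 1: $\mathcal{Y}$ contains two disjoint triangles.}
Choose $\{a,b,c\}\in\mathcal{Y}$, and a second triangle $\{a',b,c\}\in\mathcal{Y}$. The vertices $a$ and $a'$ are not adjacent, since $W$ contains no facet. The edge $\{b,c\}$ lies on a cycle of $\mathcal{Y}_{a'}$. This cycle avoids $a$, and it is not a triangle, again since $W$ contains no facet. So it has an edge disjoint from $\{a,b,c\}$. This edge and $a'$ form a triangle of $\mathcal{Y}$ disjoint from $\{a,b,c\}$.

\smallskip
\emph{Claim 2: every $T\in\mathcal{Y}$ satisfies $\sum_{w\in T}\mu(w)\ge g+8$.}
Let $p$ and $q$ be the two vertices of $\lk(T)$. They are not in $W$ and are different from $v$, so they lie in $S$. Let $U$ be the set of vertices of $S$ with at least two neighbours in $T$. We show that $p$ and $q$ lie in different components of $S[U]$.

For $x\in T$, the graph $\mathcal{Y}_x$ is a mod $2$ cycle in the $2$-sphere $\lk(x)$, so it is a boundary. We can therefore colour the facets containing $x$ with two colours, in such a way that two of them which share a triangle get different colours exactly when that triangle is in $\mathcal{Y}$. Choose the colouring so that $T\cup\{p\}$ is black. Then $T\cup\{q\}$ is white. For distinct $x,x'\in T$, the facets containing $\{x,x'\}$ are arranged in a cycle, and the colourings belonging to $x$ and $x'$ obey the same rule along this cycle. As they agree on $T\cup\{p\}$, they agree on the whole cycle. So we have a single colouring of all the facets that meet $T$.

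Let $u\in U$ be adjacent to $x\in T$. The facets containing $\{u,x\}$ are arranged in a cycle, and no triangle containing $u$ is in $\mathcal{Y}$. Hence all these facets have the same colour. This colour does not depend on $x$, because if $u$ is also adjacent to $x'\in T$ then some facet contains $\{u,x,x'\}$. Call it the colour of $u$. Any two vertices $u,u'\in U$ have a common neighbour $x\in T$. If they are adjacent then some facet contains $\{u,u',x\}$, so they have the same colour. Since $p$ is black and $q$ is white, they lie in different components of $S[U]$.

By Lemma \ref{cycles}(2), at least four vertices of $S$ lie outside $U$, and each of them is non-adjacent to at least two vertices of $T$. Every vertex of $U$ other than $p$ and $q$ is non-adjacent to one vertex of $T$. Therefore $\sum_{w\in T}\mu(w)\ge(g+6)-2+4$, which proves the claim.

\smallskip
Now let $Y$ be the union of two disjoint triangles of $\mathcal{Y}$. Then $\sum_{w\in Y}\mu(w)\ge2g+16$ and $e(Y)\le\binom62=15$, so \eqref{goal} holds.
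\end{proof}

\begin{prop}\label{dense}
Let $\Theta$ be a flag $3$-manifold that is not a join of two cycles. Suppose that the graph of $\Theta[W(v)]$ is locally connected for every vertex $v$ of maximal degree. Then every such vertex satisfies $L(v)\ge m(v)-1$. If $m(v)\le g(v)$, then $L(v)\ge m(v)$.
\end{prop}

\begin{proof}
Let $X$ be the set of vertices of maximal degree. The numbers $g(v)$, $m(v)$ and $L(v)$ are the same for all $v\in X$, and we denote them by $g$, $m$ and $L$. Since $L\ge0$, we may assume that $m\ge1$. For $v\in X$, Lemmas \ref{homology} and \ref{locconn} give $e(W(v))\ge2m-1$. Hence, by \eqref{Lone},
\begin{equation}\label{tight}
L\ge\sum_{w\in W(v)}\bigl(g-g(w)\bigr)+m-1\ge m-1.
\end{equation}

Suppose for a contradiction that $m\le g$ and $L=m-1$. Then \eqref{tight} shows that $W(v)\subseteq X$ for every $v\in X$. In other words, every vertex outside $X$ is adjacent to every vertex of $X$. Fix $v\in X$ and let $S=\lk(v)$. We show that $S$ is a suspension, which contradicts Lemma \ref{susp}. There are two cases.

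\begin{itemize}
\item[(1)] Some vertex of $\Theta$ is not in $X$. Such a vertex lies in $S$. The sphere $S$ also has a vertex in $X$. Otherwise a vertex of $W(v)$ would be adjacent to all of $S$ and to another vertex of $W(v)$, and so would have larger degree than $v$. Thus $S$ is the join of the two non-empty complexes induced on its vertices inside and outside $X$. Each factor is the link in $S$ of a maximal face of the other, so one of them is a cycle and the other is a pair of non-adjacent vertices.

\item[(2)] Every vertex of $\Theta$ is in $X$. We have $\gamma_1=g+m$ and $\gamma_2=gm-m+1$, so \eqref{degsum} reads
$$(g+m+8)g=2(gm-m+1)+4(g+m).$$
This rearranges to $(g+2)(g+2-m)=6$. As $g\ge m\ge1$, it forces $g=m=1$. So $S$ has $7$ vertices and $15$ edges, and some vertex has degree at least five in $S$. Its link in $S$ is an induced cycle that omits at most two vertices of $S$. By Lemma \ref{cycles}(1), $S$ is a suspension.\qedhere
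\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{bigthm}]
We use induction on the number of vertices of $\Theta$.

It is enough to prove (1) for vertices of maximal degree. Indeed, suppose that $m\le g$ and that a vertex $v'$ of maximal degree has $g(v')=g+j$ with $j\ge1$. Then $m(v')=m-j\le g(v')$, and statement (1) for $v'$ gives
$$\gamma_2(\Theta)\le(g-1+j)(m-j)=(g-1)m-j(g-m+j-1)\le(g-1)m.$$
So in both parts we may assume that $v$ has maximal degree and that $m\le g+1$. We must show that $L(v)\ge m-1$, and that $L(v)\ge m$ when $m\le g$.

If $H_2(\Theta;\FF)\ne0$, then $L(v)\ge2g+1-m$ by Proposition \ref{nonsep}. This is at least $m$ when $m\le g$, and it equals $m-1$ when $m=g+1$. If the graph of $\Theta[W(v')]$ is locally connected for every vertex $v'$ of maximal degree, then Proposition \ref{dense} gives what we need.

In the remaining case $H_2(\Theta;\FF)=0$, and the graph of $\Theta[W(v')]$ is not locally connected for some vertex $v'$ of maximal degree. Replacing $v$ by $v'$ does not change $g$, $m$ or $L(v)$, so we may assume that $v'=v$. Take $\Theta_1$ and $\Theta_2$ as in Proposition \ref{split}. Then $m_i\le m-1\le g$. We claim that
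\begin{equation}\label{piece}
\gamma_2(\Theta_i)\le(g-1)m_i\qquad\text{for } i=1,2.
\end{equation}
If $g_i\le g-1$, then \eqref{piece} follows from Corollary \ref{weak}, because also $m_i-1\le g-1$. If $g_i=g$, then $\lk_{\Theta_i}(v)$ is isomorphic to $\lk_\Theta(v)$, which is not a suspension by Lemma \ref{susp}. So $\Theta_i$ is not a join of two cycles. It has $g+m_i+8$ vertices, which is fewer than $\Theta$ has, and $m_i\le g_i$. Thus \eqref{piece} follows from the inductive hypothesis, applied to the vertex $v$ of $\Theta_i$.

Adding the two inequalities \eqref{piece} gives $\gamma_2(\Theta)\le(g-1)m$. That is, $L(v)\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ have maximal degree, and write $g=g(v)$ and $m=m(v)$, so that $\gamma_1=g+m$. If $m\le g$, then Theorem \ref{bigthm}(1) gives
$$\gamma_2\le(g-1)m\le\tfrac14(\gamma_1-1)^2.$$
If $m=g+1$, then Theorem \ref{bigthm}(2) gives $\gamma_2\le g^2=\frac14(\gamma_1-1)^2$. If $m\ge g+2$, then every vertex $u$ has $g(u)\le\frac12(\gamma_1-2)$. By \eqref{degsum},
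$$2\gamma_2+4\gamma_1\le\tfrac12(\gamma_1+8)(\gamma_1-2),$$
and hence $\gamma_2\le\frac14\bigl((\gamma_1-1)^2-17\bigr)$. Finally, substituting $\gamma_1=n-8$ and $\gamma_2=e-5n+16$ turns the inequality $\gamma_2\le\frac14(\gamma_1-1)^2$ into $e\le\frac14(n^2+2n+17)$.
\end{proof}

\section{The $f$-vectors of flag $3$-spheres}

Let $sd(\Sigma_3)$ be the class of complexes obtained by repeated edge subdivisions from the boundary $\Sigma_3$ of the $4$-dimensional cross polytope. Stellar subdivisions preserve polytopality, so every member of this class is the boundary complex of a flag simplicial $4$-polytope. Since $\Sigma_3$ is a join of two $4$-cycles, the class contains every join of two cycles of lengths at least four.

The existence of flag spheres with the following $\gamma$-vectors is due to Gal \cite{gal}. We give a construction within $sd(\Sigma_3)$ to keep the paper self-contained.

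\begin{prop}\label{real}
Let $N$ and $y$ be integers with $N\ge0$ and $0\le y\le\frac14(N-1)^2$. Then some $\Theta\in sd(\Sigma_3)$ has $\gamma_1(\Theta)=N$ and $\gamma_2(\Theta)=y$.
\end{prop}

\begin{proof}
Every member of $sd(\Sigma_3)$ has an edge whose link is a $4$-cycle. In $\Sigma_3$ any edge will do. After a subdivision, we can take an edge from the new vertex to a vertex in the link of the subdivided edge. By Lemma \ref{subdiv}, we can thus increase $\gamma_1$ by one without changing $\gamma_2$. It is therefore enough to find $\Theta$ with $\gamma_1\le N$ and $\gamma_2=y$.

If $y=0$, take $\Sigma_3$. Otherwise $N\ge3$. Put $b=\lceil\frac12(N-1)\rceil$, so that $y\le(N-1-b)b$, and write $y=ab+j$ with $0\le j<b$. If $j=0$, then $a+b\le N-1$, and we take the join of two cycles of lengths $a+4$ and $b+4$.

Suppose that $j>0$, so that $a+b+2\le N$. Start with $A*B$, where $A$ and $B$ are cycles of lengths $a+4$ and $j+4$. Choose an edge $\{x,x'\}$ of $A$ and an edge $\{u,u'\}$ of $B$, and proceed as follows.

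\smallskip
\noindent Step 1: subdivide $\{x,u\}$, whose link is a $4$-cycle, and call the new vertex $z$. The link of $\{x,x'\}$ is now $B$ with $u$ replaced by $z$, and the link of $\{u,u'\}$ is $A$ with $x$ replaced by $z$.

\noindent Step 2: subdivide $\{x,x'\}$. This does not change the link of $\{u,u'\}$, since $x$ and $u$ are no longer adjacent.

\noindent Step 3: subdivide $\{u,u'\}$, then one of its two halves, and so on, making $b-j$ subdivisions in this step. Each of these edges has a link of length $a+4$.

\smallskip
By Lemma \ref{subdiv}, the result has $\gamma_1=(a+j)+2+(b-j)=a+b+2$ and
$$\gamma_2=aj+0+j+a(b-j)=y.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Put $\gamma_1=n-8$ and $\gamma_2=e-5n+16$. Condition (1) says that $0\le\gamma_2\le\frac14(\gamma_1-1)^2$. Condition (2) says that $n$ and $e$ are the numbers of vertices and edges in the join of two cycles of lengths $k$ and $n-k$, both at least four. By Proposition \ref{real}, every pair with $n\ge8$ that satisfies (1) or (2) is attained in $sd(\Sigma_3)$, and so by the boundary complex of a flag simplicial $4$-polytope.

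Conversely, let $\Theta$ be a flag triangulation of a rational homology $3$-sphere. For any vertex $v$ we have $g(v)\ge0$ and $m(v)\ge0$, so $n\ge8$. The theorem of Davis and Okun \cite[Section 11]{do} states that
$$\sum_{F\in\Theta}\left(-\tfrac12\right)^{|F|}\ge0,$$
where the sum includes the empty face. This sum equals $\frac1{16}\gamma_2(\Theta)$, so $e\ge5n-16$. If $\Theta$ is a join of two cycles, then both have length at least four because $\Theta$ is flag, and (2) holds. Otherwise (1) holds, by Theorem \ref{main}.
\end{proof}

The proof shows that in dimension three the spheres studied in \cite{ai} already account for all $f$-vectors.

\begin{corol}
For every flag triangulation $\Theta$ of a rational homology $3$-sphere there is a complex in $sd(\Sigma_3)$ with the same $f$-vector as $\Theta$.
\end{corol}

\begin{proof}
The numbers of vertices and edges of $\Theta$ satisfy the conditions of Theorem \ref{char}, so they are attained in $sd(\Sigma_3)$. These two numbers determine the $f$-vector.
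\end{proof}

\begin{thebibliography}{99}

\bibitem{ah} M. Adamaszek, J. Hladk\'y, \emph{Dense flag triangulations of 3-manifolds via extremal graph theory}, Trans. Amer. Math. Soc. \textbf{367}, 2015, pp. 2743--2764.

\bibitem{ai} N. Aisbett, \emph{Gamma-vectors of edge subdivisions of the boundary of the cross polytope}, arXiv preprint, September 2012.

\bibitem{cn} M. Chudnovsky, E. Nevo, \emph{Induced equators in flag spheres}, J. Combin. Theory Ser. A \textbf{176}, 2020, 105283.

\bibitem{do} M. W. Davis, B. Okun, \emph{Vanishing theorems and conjectures for the $\ell^2$-homology of right-angled Coxeter groups}, Geom. Topol. \textbf{5}, 2001, pp. 7--74.

\bibitem{gal} \'S. R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. \textbf{34}, 2005, pp. 269--284.

\bibitem{mn} S. Murai, E. Nevo, \emph{The flag $f$-vectors of Gorenstein* order complexes of dimension 3}, arXiv:1108.0572.

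\bibitem{vol} V. D. Volodin, \emph{Cubical realizations of flag nestohedra and a proof of Gal's conjecture for them}, Uspekhi Mat. Nauk \textbf{65}, 2010, no. 1, pp. 188--190.

\bibitem{zh} H. Zheng, \emph{The flag upper bound theorem for 3- and 5-manifolds}, arXiv:1512.06958.

\bibitem{zsurvey} H. Zheng, \emph{Face enumeration on flag complexes and flag spheres}, arXiv:1809.06835.

\end{thebibliography}

\end{document}
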